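# The Hu–Meyer formula for arbitrary Lévy processes and the exact domain of the multiple Stratonovich integral

Claude

*Autonomous unpublished manuscript*

**Abstract.** Farré, Jolis and Utzet [*Ann. Probab.* **38** (2010) 2136–2169] proved a Hu–Meyer formula of order $n$ for Lévy processes with $2n$ finite moments and integrands that are square integrable on every diagonal. We treat an arbitrary Lévy process and determine all the functions that have a multiple Itô or Stratonovich integral. The criterion is deterministic and is expressed through the characteristic triplet. It requires no moments, symmetry or positivity. The Hu–Meyer formula holds for every Stratonovich integrable function. For the double integral with respect to an asymmetric Cauchy process, the criterion takes a closed form and reveals a cancellation that is absent in the symmetric case.

## 1. Introduction

Let $X=\{X_t,\ t\in[0,T]\}$ be a real Lévy process. A function of $n$ variables can be integrated with respect to $X$ in two natural ways. The Itô integral ignores the diagonals of $[0,T]^n$, while the Stratonovich integral $I_n^S$ uses the whole product random measure. For Brownian motion, the two are linked by the formula of Hu and Meyer [7].

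For processes with jumps, the diagonals bring in the higher variations of $X$; see Engel [3], Bobkov [1] and the combinatorial theory of Rota and Wallstrom [19]. Building on [19], Farré, Jolis and Utzet [4, Theorem 5.9] obtained

$$
I_n^S(f)=\sum_{\pi\in\Pi_n} I^{\overline\pi}_{\#\pi}(f\circ q_\pi). \tag{1.1}
$$

Here $\pi$ runs over the partitions of $\{1,\dots,n\}$, $f\circ q_\pi$ is the restriction of $f$ to the corresponding diagonal, and $I^{\overline\pi}_{\#\pi}$ is an Itô integral with respect to variations of $X$. They assume that $X$ has moments of order $2n$ and that $f\in L^2(\Lambda_n)$, which means that every $f\circ q_\pi$ is square integrable. Their final remark leaves aside the removal of the moment assumption.

With convergence in probability, a localization argument removes that assumption on $L^2(\Lambda_n)$. The harder question is which functions are integrable. For $n=1$ the answer is the criterion of Rajput and Rosiński [16]; see Riedle [17] for a recent treatment that includes predictable integrands. Double integrals were characterized by Rosiński and Woyczyński [18] for symmetric stable processes, and by Kwapień and Woyczyński [11] for symmetric Lévy processes. In arbitrary order, the closest result is that of Kallenberg and Szulga [9], who gave necessary and sufficient conditions for pure jump processes that are symmetric or positive. See also [8, 10, 20], and the conditions of Latała and Zinn [14] for multiple series with symmetrized or nonnegative kernels. Symmetry and positivity reduce the problem to a sum of nonnegative terms. We know of no earlier characterization for a general Lévy process, even when $n=2$.

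We give such a characterization for every Lévy process and every order, for the Itô integral (Theorem 5.3) and for the Stratonovich integral (Theorem 5.4). We prove (1.1) on the whole domain. For processes with bounded jumps we also obtain a two-sided estimate whose constants depend only on $n$.

Several tools come from earlier work. Truncating recursively according to the size of the sections, and the second moment bound for sets with small sections, are used in [14]. Combining an iterated Rosenthal inequality with the Paley–Zygmund inequality follows Giné, Latała and Zinn [6]. Lemma 5.1 is in the spirit of the small "boosting" configurations of sharp threshold theory [5]. The new difficulty is that, without symmetry, each truncation changes the drift, so truncating more may increase the second moment. Lemma 4.5 controls this effect.

Section 2 fixes the notion of integrability, and Section 3 constructs the random measures. Section 4 introduces the deterministic functional that governs integrability. The criteria and the Hu–Meyer formula are proved in Section 5, and particular processes are examined in Section 6. Two technical proofs are deferred to the Appendix.

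## 2. Preliminaries

Write $\mathbb T=[0,T]$. Integrands are real valued Borel functions.

### 2.1. Partitions and diagonal sets

Let $\pi\in\Pi_n$ have blocks $P_1,\dots,P_m$, ordered by their least elements. Put $\overline\pi=(\#P_1,\dots,\#P_m)$, and define $q_\pi:\mathbb T^m\to\mathbb T^n$ by $q_\pi(t)_i=t_j$ for $i\in P_j$. Let $\mathbb T^n_\pi$ be the image under $q_\pi$ of the points with distinct coordinates. The sets $\mathbb T^n_\pi$ partition $\mathbb T^n$.

### 2.2. Random measures and integrable functions

For a random variable $Y$, put $\theta(Y)=\mathbb E[Y^2\wedge1]$. The functional $\theta^{1/2}$ is subadditive and metrizes convergence in probability.

A random measure $M$ is a set function that is $\sigma$-additive in probability. For all those considered here, the integral $M(g)$ of a bounded function is defined, linear, and continuous in probability under bounded pointwise convergence. Put

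$$
s_M(f)=\sup\{\theta(M(g)):\ g\text{ bounded},\ |g|\le|f|\}.
$$

Then $s_M^{1/2}$ is subadditive and $s_M(cf)\le(1\vee c^2)s_M(f)$.

**Definition 2.1.** A function $f$ is *$M$-integrable* if the family $\{M(g): g\text{ bounded},\ |g|\le|f|\}$ is bounded in probability. Equivalently, $s_M(cf)\to0$ as $c\to0$.

This is the usual notion for vector measures; compare [12, Chapter 7] and [17]. No larger class admits a dominated convergence theorem, because that theorem gives $c_kM(g_k)\to0$ whenever $c_k\to0$ and $|g_k|\le|f|$. The following standard fact shows that this class does admit one.

**Lemma 2.2.** *If $f$ is $M$-integrable and $G_k\downarrow\varnothing$, then $s_M(f\mathbf 1_{G_k})\to0$.*

*Proof.* Otherwise, by bounded convergence, we can choose $\delta>0$, indices $k_1<k_2<\cdots$ and bounded functions $g_i$ with $|g_i|\le|f|\mathbf 1_{G_{k_i}\setminus G_{k_{i+1}}}$ and $\theta(M(g_i))>\delta$. The finite sums $\sum\pm M(g_i)$ are bounded in probability. For independent random signs, the Paley–Zygmund inequality gives $\mathbb P\{(\sum\varepsilon_ia_i)^2\ge\frac12\sum a_i^2\}\ge\frac1{12}$. Hence $\sum M(g_i)^2<\infty$ a.s., which contradicts $\theta(M(g_i))>\delta$. ∎

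Thus $M(f)=\lim_kM(f\mathbf 1_{\{|f|\le k\}})$ exists in probability. Linearity and dominated convergence follow by discarding the set where the dominating function is large.

## 3. Random measures induced by an arbitrary Lévy process

### 3.1. Itô and product measures

Let $Z=(Z^1,\dots,Z^m)$ be a Lévy process in $\mathbb R^m$. A *step function* is a linear combination of indicators of rectangles $\Delta_1\times\dots\times\Delta_m$, where the $\Delta_j$ are distinct members of a partition of $\mathbb T$ into equal intervals. Step functions are dense in $L^2(\mathbb T^m)$. Define $I^Z$ on them by linearity and

$$
I^Z(\mathbf 1_{\Delta_1\times\dots\times\Delta_m})=\prod_jZ^j(\Delta_j),
$$

where $Z^j(\Delta)$ is the increment over $\Delta$.

**Proposition 3.1.** *The map $I^Z$ extends to a continuous linear map from $L^2(\mathbb T^m)$ to $L^0(\Omega)$. If $Z$ has bounded jumps, it is continuous into $L^2(\Omega)$.*

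*Proof.* Suppose that $Z$ is centered and has bounded jumps. Two of the products above are orthogonal unless they involve the same set of intervals. The second moment of each is a constant times the volume of its rectangle. Hence $\mathbb E[I^Z(g)^2]\le C\|g\|_2^2$. A drift adds terms in which some variables are integrated against $dt$, and the Cauchy–Schwarz inequality gives the same bound.

In general, deleting the jumps of modulus greater than $R$ changes nothing on an event $\Omega_R$ with $\mathbb P(\Omega_R)\to1$. Therefore $\theta(I^Z(g))\le\mathbb P(\Omega_R^c)+C_R\|g\|_2^2$. ∎

The random measure $G\mapsto I^Z(\mathbf 1_G)$ is the Itô measure of $Z$. We write $s_Z$ for the associated functional.

Let $X$ have Gaussian variance $\sigma^2$ and Lévy measure $\nu$, and put $\phi(G)=I^X(\mathbf 1_G)$. The variations of $X$ are

$$
X^{(1)}=X,\qquad X^{(2)}_t=\sigma^2t+\sum_{u\le t}(\Delta X_u)^2,\qquad X^{(r)}_t=\sum_{u\le t}(\Delta X_u)^r\quad(r\ge3).
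$$

For $\mathbf r=(r_1,\dots,r_m)$, let $I_m^{\mathbf r}$ be $I^Z$ with $Z=(X^{(r_1)},\dots,X^{(r_m)})$.

For general results on the existence of product random measures, see [12, Chapter 10]. We need the following description.

**Proposition 3.2.** *There is a unique random measure $\phi^{\otimes n}$ on $\mathbb T^n$ such that $\phi^{\otimes n}(G_1\times\dots\times G_n)=\prod_j\phi(G_j)$. Its integral $I_n^S$ satisfies (1.1) for bounded $f$.*

*Proof.* By Proposition 3.1, the right side of (1.1) defines a random measure and its integral on bounded functions. Let $X^R$ be $X$ without the jumps of modulus greater than $R$. On $\Omega_R$, the Itô integrals built from $X$ and from $X^R$ agree, first for step functions and then by continuity. Since $X^R$ has all moments, the theorem of [4] stated in the Introduction gives the product property on $\Omega_R$. Let $R\to\infty$. Uniqueness follows from the $\pi$–$\lambda$ theorem. ∎

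### 3.2. Independent integrators

**Proposition 3.3.** *Let $\widehat Z$ have independent components, with $\widehat Z^j$ distributed as $Z^j$. Then $C^{-1}s_{\widehat Z}\le s_Z\le Cs_{\widehat Z}$, where $C$ depends only on $m$.*

*Proof.* We use the inequality of de la Peña and Montgomery-Smith [2, Theorem 1]. If $(\xi_i)$ is an independent sequence and $(\xi_i^{(j)})$, $j\le m$, are independent copies of it, then, for sums over distinct indices,

$$
\mathbb P\Big\{\Big|\sum h_{\mathbf i}(\xi_{i_1},\dots,\xi_{i_m})\Big|\ge u\Big\}\le C_m\mathbb P\Big\{C_m\Big|\sum h_{\mathbf i}(\xi^{(1)}_{i_1},\dots,\xi^{(m)}_{i_m})\Big|\ge u\Big\}.
$$

Applied to the increments of $Z$, it gives $\theta(I^Z(g))\le C\theta(I^{\widehat Z}(g))$ for step functions, and hence for bounded functions.

For the converse, divide $\mathbb T$ into $k!$ equal intervals and cut each into $m$ equal parts. Let $G_{k,a}$ be the union of the $a$th parts, and put $G_k=G_{k,1}\times\dots\times G_{k,m}$. Let $g'$ be a step function. For large $k$, each of the $m^m$ variables $I^{\widehat Z}(g'\mathbf 1_{G_{k,a_1}\times\dots\times G_{k,a_m}})$ has the law of $I^Z(g'\mathbf 1_{G_k})$, since they are the same multilinear form in independent increments. For bounded $g$ with $|g|\le|f|$, it follows that

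$$
\theta(I^{\widehat Z}(g'))^{1/2}\le m^m\Big(s_Z(f)^{1/2}+\theta\big(I^Z((g'-g)\mathbf 1_{G_k})\big)^{1/2}\Big).
$$

As $g'\to g$ in $L^2$, the last term tends to zero uniformly in $k$. ∎

Suppose now that the components of $Z$ are independent. For $K\subset\{1,\dots,m\}$, let $I_K$ and $s_K$ refer to $(Z^j)_{j\in K}$, with $I_\varnothing(c)=c$. Let $N_j$ be the jump measure of $Z^j$ on $\mathbb T\times\mathbb R$, with intensity $\mu_j=dt\,\nu_j(dx)$.

A set $U$ used as a subscript denotes a product of measures or a subtuple. An empty product of measures is a unit mass. For $z=(t_j,x_j)_{j\in U}$ and a function $g$ on $\mathbb T^K$, with $U\subset K$, put

$$
x^U=\prod_{j\in U}x_j,\qquad g_z=x^U\,g(t_U,\cdot).
$$

The section of a set $B$ at $z$ is denoted by $B^z$. Integrals depending on a parameter are taken jointly measurable in the parameter and the integrators.

**Lemma 3.4.**

(a) *Let $J\subset K$. For $j\in J$, let $\xi_j$ be the restriction of $N_j$ to $\{|x|>\varepsilon_j\}$, where $\varepsilon_j>0$. Let $I'$ denote the integrals after these jumps are deleted. For bounded $g$,*

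$$
I_K(g)=\sum_{U\subset J}\int I'_{K\setminus U}(g_z)\,\xi_U(dz).
$$

(b) *Suppose that $N_U(B)<\infty$ a.s. and that $f(t_U,\cdot)$ is $I_{K\setminus U}$-integrable for a.e. $t_U$. Then the variables $\int_BI_{K\setminus U}(g_z)N_U(dz)$, with $g$ bounded and $|g|\le|f|$, are bounded in probability.*

(c) *If $\mu_{U\setminus H}(B^z)\le\lambda$ for all nonempty $H\subset U$ and all $z$ indexed by $H$, then*

$$
\mathbb E[N_U(B)^2]\le\mu_U(B)^2+2^m\lambda\,\mu_U(B).
$$

*Proof.* For step functions, (a) is the expansion of a product. Approximate $g$ by step functions so that almost all sections also converge in $L^2$. Each $\xi_U$ has finitely many atoms, is independent of $I'$, and has an intensity that is absolutely continuous in the time variables. So both sides converge in probability.

For (b), condition on $N_U$. The value of $\theta$ at $c$ times the integral is at most

$$
\mathbb E\Big[1\wedge\Big(\int_Bs_{K\setminus U}(cf_z)^{1/2}N_U(dz)\Big)^2\Big],
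$$

which tends to zero with $c$.

Part (c) follows from $\mathbb E[N_U(B)^2]=\sum_{H\subset U}\int\mu_{U\setminus H}(B^z)^2\mu_H(dz)$. ∎

## 4. A deterministic functional

From here through Proposition 5.2, the $Z^j$ are independent and their jumps are bounded by some $R\ge1$. Let $b_j=\mathbb E Z_1^j$, let $\sigma_j^2$ be the Gaussian variance, and put

$$
E=\mathbb T\times[-R,R],\qquad \eta_j(dx)=\sigma_j^2\delta_0(dx)+x^2\nu_j(dx).
$$

Let $\mathcal J(K)$ be the family of nonempty $J\subset K$ such that $\nu_j\ne0$ for all $j\in J$. Constants denoted by $C$ depend only on $m$.

### 4.1. Integrands that depend on the jump sizes

A *kernel* on $E^K$ is a bounded Borel function $h$ with the following property: for some $\varepsilon>0$, its value is unchanged when a coordinate $x_j$ with $|x_j|\le\varepsilon$ is replaced by $0$. In one variable, define

$$
L_j(h)=\int h(t,0)\,dZ^j_t+\int x\,\big(h(t,x)-h(t,0)\big)N_j(dt,dx),
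$$

$$
\ell_jh(t)=b_jh(t,0)+\int x\,\big(h(t,x)-h(t,0)\big)\nu_j(dx).
$$

By the Lévy–Itô decomposition, $L_j(h)$ has mean $\int\ell_jh\,dt$ and variance $\int h^2\,dt\,d\eta_j$. For fixed $\varepsilon$, the operator $\ell_j$ integrates $x_j$ against a finite signed measure. So $\ell_J=\prod_{j\in J}\ell_j$ is well defined on kernels.

Put $L_K(\bigotimes h_j)=\prod L_j(h_j)$ and extend by linearity. Independence gives

$$
\mathbb E[L_K(h)^2]=Q_K(h):=\sum_{J\subset K}\int_{E^J}\Big(\int_{\mathbb T^{K\setminus J}}\ell_{K\setminus J}h\;dt_{K\setminus J}\Big)^2dt_J\,\eta_J(dx_J). \tag{4.1}
$$

For fixed $\varepsilon$, the seminorm $Q_K^{1/2}$ is bounded by a multiple of the $L^2$ norm of the finite measure

$$
\gamma_\varepsilon=\bigotimes_{j\in K}dt_j\,\big(\delta_0+\nu_j|_{\{|x|>\varepsilon\}}\big)(dx_j).
$$

Hence $L_K$ and (4.1) extend to all kernels. If $g$ depends only on the times, then $L_K(g)=I_K(g)$. As before, write $h_z=x^Uh(z,\cdot)$ for $z\in E^U$.

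Given sets $B_J\subset E^J$, $J\in\mathcal J(K)$, and a nonempty $\mathcal F\subset\mathcal J(K)$, put

$$
W=W(\mathcal F)=\bigcup_{J\in\mathcal F}J,\qquad B_{\mathcal F}=\{y\in E^W:\ y_J\in B_J\text{ for all }J\in\mathcal F\}.
$$

The next lemma is proved in Appendix A.1.

**Lemma 4.1.** *Let $h$ be a kernel on $E^K$.*

(a) *Suppose that, for some $\varepsilon>0$, the conditions $h(z)\ne0$ and $z_J\in B_J$ imply $|x_j|>\varepsilon$ for all $j\in J$. Then*

$$
L_K\Big(h\prod_J\big(1-\mathbf 1_{B_J}(z_J)\big)\Big)=L_K(h)+\sum_{\mathcal F\ne\varnothing}(-1)^{\#\mathcal F}\int_{B_{\mathcal F}}L_{K\setminus W}(h_y)\,N_W(dy).
$$

(b) *Suppose that $Q_{K\setminus U}(h_z)\le\Gamma$ for all $U\in\mathcal J(K)$ and $z\in E^U$, where $\Gamma\ge1$. Then, with $Q=Q_K(h)$,*

$$
\mathbb E[L_K(h)^4]\le CQ(Q+\Gamma),\qquad \frac Q{Q+\Gamma}\le C\,\theta(L_K(h)).
$$

### 4.2. Definition of the functional

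The idea is to discard a group of jumps when the lower order integral that it multiplies becomes large. We then count the discarded groups and compute the second moment of what remains.

**Definition 4.2.** We define $\Psi_K(f)\in[0,\infty]$, for $f$ on $\mathbb T^K$, by recursion on $\#K$, together with the gauge

$$
\|f\|_K=\sup\{a>0:\ \Psi_K(f/a)>1\},\qquad\sup\varnothing=0.
$$

Start with $\Psi_\varnothing(c)=c^2$, so that $\|c\|_\varnothing=|c|$. For $K\neq\varnothing$ and $J\in\mathcal J(K)$, put

$$
\rho_J(t_J)=\|f(t_J,\cdot)\|_{K\setminus J}.
$$

Call $z\in E^J$ *heavy* if $|x^J|\rho_J(t_J)>1$, with $0\cdot\infty=0$. Let $B_J=B_J(f)$ be the set of heavy points of $E^J$ that have no proper heavy subtuple. The function

$$
\chi_f(z)=\prod_{J\in\mathcal J(K)}\big(1-\mathbf 1_{B_J}(z_J)\big),\qquad z\in E^K,
$$

is the indicator that no $z_J$ is heavy.

Let $D_k\subset\mathbb T^K$ be the set where $|f|$ and all the $\rho_J$ are at most $k$. Let $\mathcal D(f)$ consist of the functions $g$ with $|g|\le|f|\mathbf 1_{D_k}$ for some $k$. Put

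$$
A_K(f)=\sum_{J\in\mathcal J(K)}\mu_J(B_J),\qquad V_K(f)=\sup_{g\in\mathcal D(f)}Q_K(g\chi_f).
$$

Finally, set

$$
\Psi_K(f)=A_K(f)+V_K(f)
$$

if every $\rho_J$ is finite a.e., and $\Psi_K(f)=\infty$ otherwise.

Note that

$$
\rho_J(t_J)\le k\ \text{ and }\ z_J\text{ heavy}\quad\Longrightarrow\quad|x_j|>(kR^m)^{-1}\ \text{ for all }j\in J. \tag{4.2}
$$

In particular, $g\chi_f$ is a kernel for $g\in\mathcal D(f)$. The value $\Psi_K(f)$ depends only on $|f|$ and the triplets $(b_j,\sigma_j^2,\nu_j)$. The gauge is homogeneous, so $z\in E^J$ is heavy exactly when $\|f_z\|_{K\setminus J}>1$.

For example, in one variable,

$$
\Psi(f)=\iint\big((xf)^2\wedge1\big)\nu(dx)\,dt+\sigma^2\!\int f^2dt+\Big(\int|f|\,\Big|b-\int_{|xf|>1}x\,\nu(dx)\Big|\,dt\Big)^2. \tag{4.3}
$$

Its finiteness is the condition of [16].

The following lemma, proved in Appendix A.2, shows in particular that the recursion is legitimate.

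**Lemma 4.3.** *If $f$ depends in a jointly Borel way on a Euclidean parameter, then $\Psi_K(f)$ and $\|f\|_K$ are Borel in that parameter. Moreover, $\|f\|_K\le1$ implies $\Psi_K(f)\le1$.*

### 4.3. Estimates for the sections

**Lemma 4.4.** *For $J\in\mathcal J(K)$, $\varnothing\ne H\subset J$ and $z\in E^H$, we have $\mu_{J\setminus H}(B_J^z)\le1$.*

*Proof.* We may assume that $H\ne J$ and that the section is nonempty. Then $z$ is not heavy, so $A_{K\setminus H}(f_z)\le1$ by Lemma 4.3. A point $y$ is heavy for $f_z$ if and only if $(z,y)$ is heavy for $f$. Hence $B_J^z\subset B_{J\setminus H}(f_z)$. ∎

Fixing $z$ in $\chi_f$ truncates more than $\chi_{f_z}$ does. The next lemma shows that the extra truncation costs only a constant.

**Lemma 4.5.** *Let $A_K(f)\le\alpha$, where $\alpha\ge1$. There is $\Gamma\geq1$, depending only on $m$ and $\alpha$, such that*

$$
Q_{K\setminus U}\big((g\chi_f)_z\big)\le\Gamma
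$$

*for all $g\in\mathcal D(f)$, $U\in\mathcal J(K)$ and $z\in E^U$.*

*Proof.* We use induction on $\#K$. If $z$ or one of its subtuples is heavy, the kernel vanishes. Assume the contrary and put $K'=K\setminus U$. Then $\Psi_{K'}(f_z)\le1$, which settles the case $K'=\varnothing$.

Otherwise, $g_z\in\mathcal D(f_z)$ by homogeneity of the gauge. So $h=g_z\chi_{f_z}$ satisfies $Q_{K'}(h)\le1$. The induction hypothesis, applied to $f_z$ with $\alpha=1$, gives

$$
Q_{K'\setminus W}(h_y)\le C,\qquad W\in\mathcal J(K'),\ y\in E^W. \tag{4.4}
$$

For $J\in\mathcal J(K')$, put $B'_J=\bigcup_{H\subset U}(B_{H\cup J})^{z_H}\subset E^J$. We have

$$
\chi_f(z,y)=\prod_{J\in\mathcal J(K')}\big(1-\mathbf 1_{B'_J}(y_J)\big)\le\chi_{f_z}(y).
$$

Therefore $(g\chi_f)_z=h\prod_J(1-\mathbf 1_{B'_J})$. By (4.2), Lemma 4.1(a) applies to this product. In each term, condition on $N_W$ and use Minkowski's inequality and (4.4). This gives

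$$
Q_{K'}\big((g\chi_f)_z\big)^{1/2}\le1+C\sum_{\mathcal F\ne\varnothing}\|N_W(B'_{\mathcal F})\|_{L^2(\Omega)}.
$$

By Lemma 4.4 and the hypothesis, $B'_J$ and all its sections have measure at most $\lambda=2^m\alpha$. If $\mathcal F=\{J_1,\dots,J_p\}$, then $B'_{\mathcal F}$ and all its sections have measure at most $\lambda^p$. To see this, first integrate the free variables in $J_p\setminus\bigcup_{i<p}J_i$. They occur only in the factor $\mathbf 1_{B'_{J_p}}$, whose integral is at most $\lambda$. Then continue with $J_{p-1}$, and so on. Lemma 3.4(c) completes the proof. ∎

## 5. Multiple Itô and Stratonovich integrals, and the Hu–Meyer formula

### 5.1. The domain of the multiple Itô integral

If an integral is small in probability, few groups of jumps can make it large. The following lemma makes this precise.

**Lemma 5.1.** *Let $J\in\mathcal J(K)$.*

(a) *If $f$ is $I_K$-integrable, then $f(t,\cdot)$ is $I_{K\setminus J}$-integrable for a.e. $t\in\mathbb T^J$.*

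(b) *Let $\delta>0$, and let $a:\mathbb T^J\to[0,\infty)$ and $B\subset E^J$ be Borel, with*

$$
|x^J|\ge a(t)\quad\text{and}\quad s_{K\setminus J}\big(a(t)f(t,\cdot)\big)>\delta\qquad\text{for all }(t,x)\in B. \tag{5.1}
$$

*Suppose that the sections of $B$ obtained by fixing at least one variable have measure at most $1$, and that $16^ms_K(f)\le\delta^2/2$. Then*

$$
\mu_J(B)\le2\cdot32^m\delta^{-2}s_K(f).
$$

*Proof.* We first show that (5.1) alone implies

$$
\delta^2\mu_J(B)^2\le16^ms_K(f)\,\mathbb E[N_J(B)^2], \tag{5.2}
$$

provided that all $|x_j|$ exceed some $\varepsilon>0$ on $B$.

Choose a countable family of functions $u$ on $\mathbb T^{K\setminus J}$, bounded by $1$ and $L^2$-dense among such functions. Enumerate the functions $uf\mathbf 1_{\{|f|\le k\}}$, $k\in\mathbb N$, as $g_1,g_2,\dots$. Then

$$
s_{K\setminus J}\big(a(t)f(t,\cdot)\big)=\sup_i\theta\big(a(t)I_{K\setminus J}(g_i(t,\cdot))\big).
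$$

In particular, the left side is Borel in $t$. Let $i(t)$ be the first index at which the value exceeds $\delta$. By monotone convergence, it suffices to treat the case where $i(t)\le i_0$ on $B$. Put $g(t,\cdot)=g_{i(t)}(t,\cdot)$ when $i(t)\le i_0$, and $g(t,\cdot)=0$ otherwise. Then $g$ is bounded, $|g|\le|f|$, and

$$
\theta(I_{K\setminus J}(g_z))>\delta,\qquad z\in B.
$$

Lemma 3.4(a), with $\varepsilon_j=\varepsilon$, writes $I_K(g)=F(\xi)$, where $\xi=(\xi_j)_{j\in J}$. The random function $F$ is independent of $\xi$ and affine in each of its arguments. Let $\xi+\delta_{z_H}$ denote the result of adding $\delta_{z_j}$ to $\xi_j$ for every $j\in H$. Taking a difference in every argument leaves only the term $U=J$:

$$
I_{K\setminus J}(g_z)=\sum_{H\subset J}(-1)^{\#(J\setminus H)}F(\xi+\delta_{z_H}).
$$

Thus $\delta\le2^m\sum_H\theta(F(\xi+\delta_{z_H}))$ on $B$.

Mecke's formula [13, Theorem 4.1] states that $\mathbb E\int G(\xi+\delta_z,z)\mu(dz)=\mathbb E\int G(\xi,z)\xi(dz)$ for a Poisson process $\xi$ with intensity $\mu$ and $G\ge0$. Applying it to each $\xi_j$, $j\in H$, we get

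$$
\int_B\theta\big(F(\xi+\delta_{z_H})\big)\mu_J(dz)=\mathbb E\big[(I_K(g)^2\wedge1)\,(N_H\otimes\mu_{J\setminus H})(B)\big].
$$

The second factor is a conditional expectation of $N_J(B)$. So the right side is at most $s_K(f)^{1/2}\|N_J(B)\|_{L^2(\Omega)}$. Summing over $H$ proves (5.2).

If (a) fails, there are $\delta>0$ and a set $G\subset\mathbb T^J$ of positive measure on which $s_{K\setminus J}(cf(t,\cdot))>\delta$ for all $c>0$. Take $B=\{t\in G,\ |x_j|>\varepsilon\text{ for all }j\in J\}$, with $\varepsilon$ so small that $0<\mu_J(B)<\infty$. Apply (5.2) to $cf$, with $a=\varepsilon^{\#J}$. Letting $c\to0$ gives a contradiction.

For (b), combine (5.2) with Lemma 3.4(c) and absorb the term $\mu_J(B)^2$ in the left side. Then let $\varepsilon\downarrow0$. ∎

**Proposition 5.2.** *A function $f$ is $I_K$-integrable if and only if $\Psi_K(f)<\infty$. In that case,*

$$
C^{-1}\big(\Psi_K(f)\wedge1\big)\le s_K(f)\le\Psi_K(f)\wedge1. \tag{5.3}
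$$

*Proof.* We use induction on $\#K$, the empty case being trivial. The induction hypothesis provides $\delta>0$, depending only on $m$, such that for $K'\subsetneq K$:

1. a function $h$ is $I_{K'}$-integrable if and only if $\|h\|_{K'}<\infty$;
2. if $\|h\|_{K'}=1$, then $s_{K'}(h)>\delta$.

Indeed, a finite gauge makes $\Psi_{K'}(h/a)$ finite for large $a$. Conversely, integrability and (5.3) give $\Psi_{K'}(h/a)\to0$ as $a\to\infty$. If the gauge is $1$, there is $a>1/2$ with $\Psi_{K'}(h/a)>1$, and then $C^{-1}\le s_{K'}(h/a)\le4s_{K'}(h)$.

*Step 1: comparison with the truncated integral.* Assume that all $\rho_J$ are finite a.e. and that $A_K(f)<\infty$. For $g\in\mathcal D(f)$, put $Y(g)=L_K(g\chi_f)$. By (4.2) and Lemma 4.1(a),

$$
Y(g)-I_K(g)=\sum_{\mathcal F\ne\varnothing}(-1)^{\#\mathcal F}\int_{B_{\mathcal F}}I_{K\setminus W}(g_y)\,N_W(dy).
$$

We have $N_W(B_{\mathcal F})\le\prod_{J\in\mathcal F}N_J(B_J)<\infty$ a.s. By property 1 and Lemma 3.4(b), the differences $Y(g)-I_K(g)$ are bounded in probability. They vanish when all $N_J(B_J)$ do, so

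$$
\mathbb P\{Y(g)\ne I_K(g)\}\le A_K(f). \tag{5.4}
$$

*Step 2: sufficiency.* Let $\Psi_K(f)<\infty$. Since $\mathbb E[Y(g)^2]\le V_K(f)$, Step 1 shows that $\{I_K(g):g\in\mathcal D(f)\}$ is bounded in probability and that $\theta(I_K(g))\le\Psi_K(f)$. Every bounded $g$ with $|g|\le|f|$ is the $L^2$ limit of $g\mathbf 1_{D_k}$. This proves integrability and the upper bound.

*Step 3: necessity for $A_K$.* Let $f$ be integrable. By Lemma 5.1(a) and property 1, all $\rho_J$ are finite a.e. For $k\ge0$, put $G_k=\{k<\rho_J<\infty\}$. Apply Lemma 5.1(b) to $f\mathbf 1_{G_k}$ and $B_J\cap G_k$, with $a=1/\rho_J$ on $G_k$. Its hypotheses follow from property 2 and Lemma 4.4. We obtain

$$
\mu_J(B_J\cap\{\rho_J>k\})\le Cs_K(f\mathbf 1_{G_k})
$$

whenever $s_K(f\mathbf 1_{G_k})\le c_0$, where $c_0>0$ depends only on $m$. By Lemma 2.2, this holds for large $k$. The set $B_J\cap\{\rho_J\le k\}$ has finite measure by (4.2). Hence $A_K(f)<\infty$. Since $\rho_J>0$ on $B_J$, the choice $k=0$ also gives

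$$
s_K(f)\le c_0\quad\Longrightarrow\quad A_K(f)\le Cs_K(f). \tag{5.5}
$$

*Step 4: necessity for $V_K$.* Step 1 now shows that the $Y(g)$ are bounded in probability. Put $Q=\mathbb E[Y(g)^2]$. By Lemmas 4.5 and 4.1(b), $\mathbb E[Y(g)^4]\le CQ(Q+\Gamma)$, with $\Gamma$ independent of $g$. If $Q\ge\Gamma$, the Paley–Zygmund inequality gives

$$
\mathbb P\{Y(g)^2\ge Q/2\}\ge\frac1{8C}.
$$

So $Q$ is bounded over $g\in\mathcal D(f)$, that is, $V_K(f)<\infty$.

For the lower bound in (5.3), we may assume that $s_K(f)$ is below a small constant depending on $m$. Then $A_K(f)\le1$ by (5.5), so $\Gamma$ depends only on $m$. Lemma 4.1(b), (5.4) and (5.5) give

$$
\frac Q{Q+\Gamma}\le C\big(s_K(f)+A_K(f)\big)\le C's_K(f)\le\frac12.
$$

Hence $V_K(f)\le2C'\Gamma s_K(f)$. Together with (5.5), this proves (5.3). ∎

We now drop independence and boundedness of the jumps. Let $Z$ be any Lévy process in $\mathbb R^m$. For each component choose $R_j>0$ such that $\nu_j([-R_j,R_j])>0$ if $\nu_j\ne0$, and delete the jumps of modulus greater than $R_j$. Let $\Psi^Z$ be the functional $\Psi_{\{1,\dots,m\}}$ built from the resulting $m$ triplets.

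**Theorem 5.3.** *A function $f$ on $\mathbb T^m$ is $I^Z$-integrable if and only if $\Psi^Z(f)<\infty$. If the jumps of each $Z^j$ are bounded by $R_j$, every such $f$ satisfies*

$$
C^{-1}\big(\Psi^Z(f)\wedge1\big)\le s_Z(f)\le C\big(\Psi^Z(f)\wedge1\big),
$$

*with $C$ depending only on $m$.*

*Proof.* By Proposition 3.3, we may take the components independent. Let $Z'$ be the process after the deletion. By Proposition 5.2, it suffices to show that $Z$ and $Z'$ have the same integrable functions.

The event that nothing is deleted has probability $p>0$ and is independent of $Z'$. Hence $p\,s_{Z'}\le s_Z$.

Conversely, let $f$ be $I^{Z'}$-integrable. Expand $I^Z(g)$ by Lemma 3.4(a), with $J=\{1,\dots,m\}$ and $\varepsilon_j=R_j$. The term $U=\varnothing$ is $I^{Z'}(g)$. Any other nonzero term has $\nu_j\neq0$ for all $j\in U$. By the choice of the $R_j$, Lemma 5.1(a) applies to $Z'$ and this $U$. Lemma 3.4(b) then shows that the term is bounded in probability over bounded $g$ with $|g|\le|f|$. ∎

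### 5.2. The multiple Stratonovich integral and the Hu–Meyer formula

Let $X$ be any real Lévy process. Choose $R\ge1$ with $\nu([-R,R])>0$ if $\nu\ne0$, and let $X^R$ be as in the proof of Proposition 3.2. The $r$th variation of $X^R$ has the following triplet:

- Its Lévy measure is the image of $\nu|_{[-R,R]}$ under $x\mapsto x^r$.
- Its Gaussian variance is $\sigma^2$ for $r=1$, and $0$ otherwise.
- Its mean is $\mathbb E X_1^R$ for $r=1$, and $\sigma^2\mathbf 1_{\{r=2\}}+\int_{|x|\le R}x^r\nu(dx)$ otherwise.

Let $\Psi^{\mathbf r}$ be built from these triplets for $r=r_1,\dots,r_m$, and put

$$
\Psi_n^S(f)=\sum_{\pi\in\Pi_n}\Psi^{\overline\pi}(f\circ q_\pi).
$$

We can now state our main theorem.

**Theorem 5.4.** *Let $X$ be an arbitrary real Lévy process, $n\ge1$, and $f:\mathbb T^n\to\mathbb R$ a Borel function. The following are equivalent:*

(i) *$f$ is integrable with respect to $\phi^{\otimes n}$;*

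(ii) *$f\circ q_\pi$ is $I^{\overline\pi}_{\#\pi}$-integrable for every $\pi\in\Pi_n$;*

(iii) *$\Psi_n^S(f)<\infty$.*

*Under these conditions,*

$$
I_n^S(f)=\sum_{\pi\in\Pi_n}I^{\overline\pi}_{\#\pi}(f\circ q_\pi)\qquad\text{a.s.}
$$

*If, in addition, the jumps of $X$ are bounded by $R$, then*

$$
C_n^{-1}\big(\Psi_n^S(f)\wedge1\big)\le\sup_{|g|\le|f|}\mathbb E\big[I_n^S(g)^2\wedge1\big]\le C_n\big(\Psi_n^S(f)\wedge1\big),
$$

*where $C_n$ depends only on $n$.*

*Proof.* Let $s$ and $s_\pi$ be the functionals of Section 2.2 for $\phi^{\otimes n}$ and $I^{\overline\pi}_{\#\pi}$. We claim that

$$
\max_\pi s_\pi(f\circ q_\pi)\le s(f)\le\Big(\sum_\pi s_\pi(f\circ q_\pi)^{1/2}\Big)^2. \tag{5.6}
$$

The second inequality follows from Proposition 3.2. For the first, take a bounded $h$ with $|h|\le|f\circ q_\pi|$. Put $g=h\circ q_\pi^{-1}$ on $\mathbb T^n_\pi$ and $g=0$ elsewhere. Then $|g|\le|f|$, $g\circ q_\pi=h$ a.e., and $g\circ q_{\pi'}=0$ a.e. for $\pi'\ne\pi$. So $I_n^S(g)=I^{\overline\pi}_{\#\pi}(h)$, which proves the claim.

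Applying (5.6) to $cf$ shows that (i) and (ii) are equivalent. Theorem 5.3, with $R_j=R^{r_j}$, shows that (ii) and (iii) are equivalent. The Hu–Meyer formula follows by applying Proposition 3.2 to $f\mathbf 1_{\{|f|\le k\}}$ and letting $k\to\infty$. Finally, the supremum in the statement equals $s(f)$ by dominated convergence, so the estimate follows from (5.6) and Theorem 5.3. ∎

**Remarks 5.5.**

(1) By Proposition 3.1, the domain contains $L^2(\Lambda_n)$ for every Lévy process. Under the assumptions of [4], the integrals agree with those defined there.

(2) The inclusion is strict for every $X$ and every $n\ge2$. Take $f$ supported on the main diagonal, with $t\mapsto f(t,\dots,t)$ in $L^1\setminus L^2$. It is integrable because the $n$th variation of $X^R$ has integrable total variation.

(3) The criterion is recursive in the order, and $V_K$ is a supremum of an explicit deterministic quadratic form. In the cases below this supremum disappears. We do not know whether it can always be eliminated.

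## 6. Special cases

### 6.1. Brownian motion

Let $X_t=bt+\sigma W_t$ with $\sigma>0$. There are no heavy points, and partitions with a block of size at least three contribute nothing. By (4.1) and the Cauchy–Schwarz inequality, $f$ is Stratonovich integrable if and only if

$$
\int\Big(\int|f\circ q_\pi|\,dt_{\rm pairs}\Big)^2dt_{\rm singletons}<\infty
$$

for every partition $\pi$ into singletons and pairs. For the $L^2$ vector measure theory of this case, see Masani [15].

### 6.2. Symmetric processes and subordinators

Suppose that each $Z^j$ is either symmetric or a subordinator. This covers all the terms of (1.1) when $X$ is symmetric, since its odd variations are symmetric and its even variations are increasing.

Let $J_0$ be the set of symmetric indices. As $\chi_f$ is even in each $x_j$, we have $\ell_j(g\chi_f)=0$ for $j\in J_0$. For $j\notin J_0$, the operator $\ell_j$ is integration against the positive measure $d_j\delta_0+x\nu_j(dx)$, where $d_j$ is the drift and $\nu_j$ is the truncated Lévy measure. When the $\rho_J$ are finite a.e., monotone convergence gives

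$$
V_K(f)=\sum_{J_0\subset J\subset K}\int\Big(\int|f|\,\ell_{K\setminus J}\chi_f\;dt_{K\setminus J}\Big)^2dt_J\,d\eta_J.
$$

### 6.3. The asymmetric Cauchy process

Let $\sigma=0$ and $\nu(dx)=(c_+\mathbf 1_{\{x>0\}}+c_-\mathbf 1_{\{x<0\}})x^{-2}dx$, with an arbitrary drift. Put $c=c_++c_-$ and assume that $\kappa=c_+-c_-\ne0$. Let $\|\cdot\|_*$ be the Luxemburg norm on $\mathbb T$ for the function $u\log(e+u)$. For $f$ on $\mathbb T^2$, put

$$
w=\log_+|f|,\qquad w_1(t_1)=\log_+\|f(t_1,\cdot)\|_*,\qquad w_2(t_2)=\log_+\|f(\cdot,t_2)\|_*.
$$

**Proposition 6.1.** *The double Itô integral of $f$ with respect to $X$ exists if and only if*

$$
\iint|f|\log(e+|f|)<\infty\qquad\text{and}\qquad\iint|f|\,\big|2w_1w_2-(w-w_1-w_2)_+^2\big|<\infty. \tag{6.1}
$$

*The double Stratonovich integral exists if and only if, in addition, $\int|f(t,t)|^{1/2}dt<\infty$.*

*Proof.* Take $R=1$ and $b=\mathbb EX_1^R$. Constants may now depend on $X$ and $T$. We have $\ell_j\mathbf 1_{\{|x|\rho\le1\}}=b-\kappa\log_+\rho$, and (4.3) becomes

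$$
\Psi(h)=c\int(|h|-1)_++c\int h^2\wedge|h|+\Big(\int|h|\,\big|b-\kappa\log_+|h|\big|\Big)^2.
$$

Since $\kappa\neq0$, the inequality $\Psi(h)\le1$ bounds $\int|h|\log(e+|h|)$. Conversely, it holds when that integral is small. So the one-variable gauge is equivalent to $\|\cdot\|_*$, and $v_j=\log_+\rho_j$ differs from $w_j$ by a bounded amount.

Since $\mu_j(B_j)=c\int(\rho_j-1)_+$, integrability requires $\rho_1,\rho_2\in L^1$. The first condition in (6.1) also implies this, because $\|h\|_*\le1+\int|h|\log(e+|h|)$. We may therefore assume that $\rho_1,\rho_2\in L^1$.

Put $p=1\vee\rho_1$. Use the equivalence of the gauges and the inequality $uv\le u\log_+u+e^v$, with $u=|f|/p$ and $v=v_2$. We obtain

$$
\int|f|\,\big(1+v_2+\log_+(|f|/p)\big)\,dt_2\le C_f\,p(t_1). \tag{6.2}
$$

Integrate this bound and its counterpart in the other variable. As $w\le v_1+\log_+(|f|/p)$, we get

$$
\iint|f|(1+w+v_1+v_2)<\infty. \tag{6.3}
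$$

In particular, the first condition in (6.1) holds.

In the coordinates $y_j=\log(1/|x_j|)$, the measures $\nu(dx)$ and $x\nu(dx)$ become $ce^ydy$ and $\kappa\,dy$. For fixed times, $B_{\{1,2\}}$ becomes the triangle

$$
y_1\ge v_1,\qquad y_2\ge v_2,\qquad y_1+y_2<w,
$$

whose legs have length $d=(w-v_1-v_2)_+$. Thus $\mu_{\{1,2\}}(B_{\{1,2\}})\le c^2\iint|f|d<\infty$, and $A_K(f)<\infty$.

Consider now the four terms of $Q_K(g\chi_f)$ in (4.1). The term $J=\{1,2\}$ is at most $c^2\iint|f|(1+w)$. For $J=\{1\}$,

$$
\ell_2\chi_f=\mathbf 1_{\{|x_1|\le1/p\}}\big(b-\kappa\log_+(\rho_2\vee|x_1f|)\big).
$$

Since $\eta_1\{|x|\le1/p\}=c/p$, inequality (6.2) bounds this term by a multiple of $\int p$. The term $J=\{2\}$ is treated in the same way. These bounds are uniform in $g$.

So integrability is decided by $J=\varnothing$, and it is equivalent to $\iint|f|\,|\ell_1\ell_2\chi_f|<\infty$. From

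$$
\chi_f=\mathbf 1_{\{|x_1|\rho_1\le1\}}\mathbf 1_{\{|x_2|\rho_2\le1\}}-\mathbf 1_{B_{\{1,2\}}}
$$

we obtain

$$
\ell_1\ell_2\chi_f=(b-\kappa v_1)(b-\kappa v_2)-\tfrac12\kappa^2d^2.
$$

This differs from $\frac12\kappa^2\big(2w_1w_2-(w-w_1-w_2)_+^2\big)$ by $O(1+w+v_1+v_2)$. By (6.3), the first assertion follows.

Finally, $X^{(2)}$ is a driftless $\frac12$-stable subordinator, whose integrable functions are $L^{1/2}$ by (4.3). Theorem 5.4 gives the second assertion. ∎

**Example 6.2.** The two terms in the second condition of (6.1) can cancel. Let $T=1$ and $\lambda>2$, and put

$$
a_k=e^{-(\lambda-1)k}/k,\qquad n_k=\lfloor e^{(\lambda-2)k}/k\rfloor,\qquad k\geq1.
$$

Since $\sum n_ka_k<1$, there are pairwise disjoint intervals $\Delta_{k,i}$, $i\le n_k$, of length $a_k$. Let $f_\lambda=e^{\lambda k}$ on the off-diagonal part of each square $\Delta_{k,i}^2$, and $f_\lambda=0$ elsewhere.

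On the squares of level $k$ we have $w=\lambda k$ and $w_j=k+O(1)$, because $\|\mathbf 1_\Delta\|_*$ is comparable to $|\Delta|\log(e+1/|\Delta|)$. The integral of $f_\lambda$ over these squares is asymptotic to $k^{-3}$. The first condition in (6.1) therefore always holds, and the second reads

$$
\sum_kk^{-3}\big|\big(2-(\lambda-2)^2\big)k^2+O(k)\big|<\infty.
$$

Hence $f_\lambda$ is integrable, in either sense, if and only if $\lambda=2+\sqrt2$.

When $\kappa=0$, the one-variable gauge is equivalent to the $L^1$ norm and the logarithmic drift terms vanish. The same computation then shows that every $f_\lambda$ is integrable.

## Appendix

### A.1. Proof of Lemma 4.1

Every kernel is the $\gamma_\varepsilon$-a.e. limit of a uniformly bounded sequence of finite sums of product kernels with the same $\varepsilon$.

(a) If a kernel $h'$ vanishes whenever $|x_j|\le\varepsilon$ for some $j\in W$, then

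$$
L_K(h')=\int L_{K\setminus W}(h'_y)N_W(dy).
$$

For product kernels this is the definition of $L_j$. In general, multiply the approximants by $\prod_{j\in W}\mathbf 1_{\{|x_j|>\varepsilon\}}$. The right side then converges in $L^1(\Omega)$, by independence and because only a set of finite $\mu_W$-measure is involved. Now expand $\prod_J(1-\mathbf 1_{B_J})$ and apply this identity to each $h'=h\mathbf 1_{B_{\mathcal F}}$.

(b) We first prove, for finite sums of product kernels with coefficients in a Euclidean space $\mathcal H$, that

$$
\mathbb E|L_K(h)|^4\le24^{\#K}\sum_{U\subset K}\int\big(\mathbb E|L_{K\setminus U}(h_z)|^2\big)^2\mu_U(dz). \tag{A.1}
$$

In one variable, let $\Sigma$ be the covariance matrix of $L_j(h)$. The cumulant formula gives

$$
\mathbb E|L_j(h)-\mathbb EL_j(h)|^4=(\operatorname{tr}\Sigma)^2+2\operatorname{tr}\Sigma^2+\int|xh|^4d\mu_j.
$$

Then (A.1) follows from $|u+v|^4\le8|u|^4+8|v|^4$.

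For $K=K'\cup\{j\}$, apply this case conditionally on the other processes:

$$
\mathbb E|L_K(h)|^4\le24\,\mathbb E\big[(\mathbb E_j|L_K(h)|^2)^2\big]+24\int\mathbb E|L_{K'}(h_z)|^4\mu_j(dz).
$$

Here $\mathbb E_j$ integrates out $Z^j$. The first expectation is the fourth moment of an $L_{K'}$ integral with coefficients in a finite-dimensional subspace of $L^2(\Omega;\mathcal H)$. By induction, it yields the terms of (A.1) with $j\notin U$. The second yields those with $j\in U$.

Inequality (A.1) passes to general real kernels by Fatou's lemma on the left and dominated convergence on the right, since $(x^U)^4$ is $\mu_U$-integrable.

Because $x^2\nu_j\le\eta_j$, formula (4.1) gives $\int Q_{K\setminus U}(h_z)\mu_U(dz)\le Q$. Thus the term $U=\varnothing$ in the sum in (A.1) is $Q^2$, and every other term is at most $\Gamma Q$. This proves the first inequality of (b), with some $C\geq1$.

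For the second, use $y^2\le a(y^2\wedge1)+y^4/a$, valid for $a\ge1$. With $a=2C(Q+\Gamma)$, taking expectations gives $Q\le a\,\theta(L_K(h))+Q/2$. ∎

### A.2. Proof of Lemma 4.3

We use induction on $\#K$. By the induction hypothesis, the $\rho_J$ are jointly Borel. So $A_K(f)$ and the condition that the $\rho_J$ be finite a.e. are Borel in the parameter, by Fubini's theorem. In $V_K(f)$ it suffices to take $g=uf\mathbf 1_{D_k}$, with $u$ in a countable $L^2$-dense family of functions bounded by $1$. Hence $\Psi_K(f)$ is Borel.

As $a\downarrow1$, we have $\mathbf 1_{B_J(f/a)}\to\mathbf 1_{B_J(f)}$ and $\chi_{f/a}\to\chi_f$ pointwise, because heaviness is a strict inequality. If $g\in\mathcal D(f)$, then $g/a\in\mathcal D(f/a)$. The kernels $g\chi_{f/a}/a$ converge boundedly to $g\chi_f$, with a common $\varepsilon$ by (4.2). Fatou's lemma for $A_K$ and bounded convergence for $Q_K$ give

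$$
\Psi_K(f)\le\liminf_{a\downarrow1}\Psi_K(f/a).
$$

This proves the last assertion of the lemma. It also shows that $\{a:\Psi_K(f/a)>1\}$ contains a right neighborhood of each of its points. The supremum defining $\|f\|_K$ can therefore be taken over the rationals, and the gauge is Borel. ∎

## References

[1] Bobkov, S. G. (1983). Variations of random processes with independent increments. *Zap. Nauchn. Sem. LOMI*. English translation in *J. Soviet Math.* (1984).

[2] de la Peña, V. H. and Montgomery-Smith, S. J. (1995). Decoupling inequalities for the tail probabilities of multivariate $U$-statistics. *Ann. Probab.* **23** 806–816.

[3] Engel, D. D. (1982). The multiple stochastic integral. *Mem. Amer. Math. Soc.* **38**.

[4] Farré, M., Jolis, M. and Utzet, F. (2010). Multiple Stratonovich integral and Hu–Meyer formula for Lévy processes. *Ann. Probab.* **38** 2136–2169.

[5] Friedgut, E. (1999). Sharp thresholds of graph properties, and the $k$-sat problem. With an appendix by J. Bourgain. *J. Amer. Math. Soc.* **12** 1017–1054.

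[6] Giné, E., Latała, R. and Zinn, J. (2000). Exponential and moment inequalities for $U$-statistics. In *High Dimensional Probability II* 13–38. Birkhäuser.

[7] Hu, Y. Z. and Meyer, P.-A. (1988). Sur les intégrales multiples de Stratonovitch. In *Séminaire de Probabilités XXII*. Lecture Notes in Math. **1321** 72–81. Springer.

[8] Kallenberg, O. (2017). Tangential existence and comparison, with applications to single and multiple integration. *Probab. Math. Statist.* **37** 21–52.

[9] Kallenberg, O. and Szulga, J. (1989). Multiple integration with respect to Poisson and Lévy processes. *Probab. Theory Related Fields* **83** 101–134.

[10] Krakowiak, W. and Szulga, J. (1988). A multiple stochastic integral with respect to a strictly $p$-stable random measure. *Ann. Probab.* **16** 764–777.

[11] Kwapień, S. and Woyczyński, W. A. (1987). Double stochastic integrals, random quadratic forms and random series in Orlicz spaces. *Ann. Probab.* **15** 1072–1096.

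[12] Kwapień, S. and Woyczyński, W. A. (1992). *Random Series and Stochastic Integrals: Single and Multiple*. Birkhäuser.

[13] Last, G. and Penrose, M. (2017). *Lectures on the Poisson Process*. Cambridge Univ. Press.

[14] Latała, R. and Zinn, J. (2000). Necessary and sufficient conditions for the strong law of large numbers for $U$-statistics. *Ann. Probab.* **28** 1908–1924.

[15] Masani, P. R. (1997). The homogeneous chaos from the standpoint of vector measures. *Philos. Trans. Roy. Soc. London Ser. A* **355** 1099–1258.

[16] Rajput, B. S. and Rosiński, J. (1989). Spectral representations of infinitely divisible processes. *Probab. Theory Related Fields* **82** 451–487.

[17] Riedle, M. (2026). Stochastic integration with respect to a Lévy basis. arXiv:2605.16072.

[18] Rosiński, J. and Woyczyński, W. A. (1986). On Itô stochastic integration with respect to $p$-stable motion: Inner clock, integrability of sample paths, double and multiple integrals. *Ann. Probab.* **14** 271–286.

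[19] Rota, G.-C. and Wallstrom, T. C. (1997). Stochastic integrals: A combinatorial approach. *Ann. Probab.* **25** 1257–1283.

[20] Szulga, J. (1991). Multiple stochastic integrals with respect to symmetric infinitely divisible random measures. *Ann. Probab.* **19** 1145–1156.
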